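# A constant-factor approximation for homotopy height and the homotopic Fréchet distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled, Nayyeri, Salavatipour and Sidiropoulos gave O(log n)-approximations for the homotopy height and the homotopic Fréchet distance of curves on the boundary of a triangulated disk. For edge-weighted triangulations, we give deterministic polynomial-time O(1)-approximations for both problems, and for homotopy height in an annulus.

## 1. Introduction

Let D be a triangulated disk with n triangles and positive rational edge weights. A walk can be changed by three *moves*:

- a *spike* inserts an edge followed by its reverse;
- an *unspike* undoes a spike;
- a *flip* replaces a subwalk running along a face by the rest of that face's boundary.

The *height* of a sequence of walks is the largest length of a walk in it.

**Homotopy height.** Here ∂D consists of two paths L and R with common endpoints. We want to turn L into R by moves, with minimum height. In a triangulated annulus, we instead turn one boundary cycle into the other.

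**Homotopic Fréchet distance.** Here ∂D consists of four paths T, R, B, L (top, right, bottom, left). A *leash* is a walk from T to B. A *leash sequence* starts with any leash joining the ends of L and finishes with any leash joining the ends of R. Each step is a move, or extends the leash by the next edge of T or of B. We want a leash sequence of minimum height.

### Previous results

Homotopy height was introduced by Chambers and Letscher [7] and by Brightwell and Winkler [3]. The homotopic Fréchet distance was introduced by Chambers et al. [6].

Har-Peled et al. [9] gave O(log n)-approximations for both problems. Chambers, de Mesmay and Ophelders [8] proved membership in NP and extended the O(log n) ratio to annuli. Better results are known in special settings:

- a 2-approximation for a plane with point obstacles [4];
- fixed-parameter tractability of an unweighted variant [1];
- an exact algorithm when the dual graph is an unweighted tree [11].

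To my knowledge, no polynomial-time o(log n)-approximation was known for general triangulated disks.

### New result

**Theorem 1.** There are deterministic polynomial-time algorithms that compute the following, each as an explicit sequence of moves and with height at most an absolute constant times the optimum:

(a) a homotopy from L to R in an edge-weighted triangulated disk;

(b) a leash sequence in an edge-weighted triangulated disk;

(c) a homotopy between the boundary cycles of an edge-weighted triangulated annulus.

Part (b) removes the logarithm from the main theorem of [9] in its discrete model. The continuous variant, which [9] also considers, is not treated here. Running times are polynomial in the bit size of the input. The constant and the exponent are large and have not been optimized.

### Idea of the proof

An optimal sweep can be split at short curves into parts in which every subdisk of small perimeter is easier to sweep. This saving pays for holding the short curves during a recursion.

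There are exponentially many candidate parts. We cut each into pieces that are *linked*, in a minimum-cut sense, to one of polynomially many standard disks. For each standard disk and each budget, we compute a single sweepable set containing all such pieces.

We borrow several ideas: pausing a sweep at a shortest curve [8], balancing vertices in a drawing [11], fundamental-cycle separators [10], uncrossing of search strategies [2], committing to minimum cuts [13], and Birkhoff's approximation of curves by geodesic polygons.

## 2. Preliminaries

Sections 2–5 concern an unweighted graph G. Start with a triangulation G₀ of the sphere with positive integer weights. Subdivide its edges into unit edges to get G₁, and double every edge of G₁ to get G.

The faces of G are called *cells*. They are the subdivided *triangles* and one *bigon* for each edge of G₁. Every edge of G lies between a triangle and a bigon. In these sections "polynomial" refers to the size of G. The notation O(·) always hides absolute constants only.

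For a set X of cells, ∂X is the set of edges with exactly one side in X, and f(X) = |∂X|. The function f is submodular. Let X\* be the subgraph of the dual graph induced by X. Components of X are those of X\*.

### Regions and contractions

A *region* Y is a face of a connected subgraph of G that has at least one edge. Thus Y is an open topological disk, possibly with slits. For a region, ∂Y is its boundary walk, and its *perimeter* |Y| is the length of that walk. Cutting along ∂Y gives a plane graph Ŷ whose outer boundary is a simple cycle. A *corner* of Y is a corner of one of its cells at a vertex of ∂Y.

A *disk* is a region with no slit edges. We identify a disk with its set of cells, so |Y| = f(Y). A connected subset Y of a disk Q is a disk if and only if every cycle of Y\* encloses, inside Q, only cells of Y. In particular, the components of the intersection of two subdisks of Q are disks.

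A *contraction* of Y turns ∂Y by moves into a prescribed base point on it, flipping each cell of Y once. We write c(Y) for the height of the contraction we construct, maximized over base points. A single cell has c(Y) = |Y|. Changing the base point adds at most |Y| to the height.

**Lemma 2.**

(a) Let J be a set of interior edges of a region Y, with J ∪ ∂Y connected, that cuts Y into Y₀, …, Y_r. Then

$$c(Y)\le |Y|+2|J|+\max_i\bigl(c(Y_i)-|Y_i|\bigr).$$

If Y₀ contains a given corner of Y, we can also turn ∂Y into ∂Y₀ while fixing that corner. The same bound holds, with i = 0 omitted from the maximum.

(b) Let X₁ ⊇ … ⊇ X_q be regions of perimeter at most p with a common corner. Cut each X_t along ∂X_{t+1}. Then c(X₁) ≤ 4p + max c(Y′), where Y′ ranges over the resulting regions, including X_q.

*Proof.* (a) Induct on |J|. Take an edge of J with an end on ∂Y and spike along it. If its other end is interior, the result is the boundary walk of the slit region, which has perimeter |Y| + 2.

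Otherwise the edge splits Y into a region Y′ containing the base corner and a region Y″, with |Y′| + |Y″| = |Y| + 2. The new walk is ∂Y′ with ∂Y″ inserted. Contract ∂Y″ by induction and continue in Y′.

(b) Base all walks at the common corner, and use (a) to pass from each ∂X_t to ∂X_{t+1}. ∎

### Hulls

Fix a disk Q. For X ⊆ Q, let hull(X) be the largest set minimizing f(U) subject to X ⊆ U ⊆ Q. It exists by submodularity and is found by a minimum-cut computation.

Call V ⊆ Q *closed* if f(U) > f(V) whenever V ⊊ U ⊆ Q. Hulls are closed. Call Z ⊆ Q *linked in Q* if Q∖Z is closed. In particular, Q is linked in itself.

**Lemma 3.** Let V be closed and Z = Q∖V.

(a) If X ⊆ Q and X ⊄ V, then f(X∩V) < f(X). Hence X ⊆ V implies hull(X) ⊆ V.

(b) We have f(V) ≤ f(Q) and f(Z) ≤ 2f(Q). Each component of Z is linked in Q and has an edge on ∂Q. For each disk A ⊆ Q, the set Z∩A is linked in A.

(c) Each component of V is bounded by a simple cycle of Q̂. Its closure contains every shortest path of Q̂ between two of its vertices.

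*Proof.* (a) Combine submodularity with f(X∪V) > f(V).

(b) The bounds follow from closedness and ∂Z ⊆ ∂Q ∪ ∂V. Put φ(Z) = f(Q∖Z) − f(Q). This is the number of edges between Z and Q∖Z, minus |∂Z∩∂Q|. A set is linked exactly when all its proper subsets have larger φ. Since φ is additive over nonadjacent sets, each component of Z is linked and has φ < 0. The last assertion follows from (a), applied to sets U with V∩A ⊊ U ⊆ A.

(c) Let C be a component of V and let C ⊊ U ⊆ Q. Then f(U) ≥ f(U∩V) ≥ f(C), and one inequality is strict. So C is closed. Filling a hole of C would decrease f, so ∂C is a simple cycle.

A path outside C between two vertices of ∂C encloses, together with an arc of ∂C, a nonempty set U ⊆ Q∖C. Since f(C∪U) > f(C), the path is longer than the arc. ∎

### Drawing height

For a disk Z, regard Z\* as a plane graph whose outer face contains all other cells. Consider piecewise-linear drawings of this plane graph. The *events* of a drawing are its vertices and the local extrema of the x-coordinate on its edges. We assume events have distinct x-coordinates.

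The height of a drawing is the largest number of crossings with a vertical line that avoids the events. Let h(Z) be the minimum height. If Y ⊆ Z are disks, then h(Y) ≤ h(Z).

Sections 3–5 prove the following.

**Theorem 4.** Given a disk Q and an integer N ≥ f(Q), we can compute a set F ⊆ Q such that:

1. F contains every disk Z that is linked in Q and has h(Z) ≤ N;
2. every region Y ⊆ F has c(Y) = O(|Y| + N).

Computing F, and computing each contraction, takes time polynomial in |G| and N.

## 3. Two partition lemmas

A *b-partition* of a disk Z is an ordered partition into disks Z₁, …, Z_r such that each prefix X = Z₁∪…∪Z_j has f(X) ≤ b and has ∂X within distance b of ∂Z. Replacing every part by a b′-partition of it gives a (b+b′)-partition.

A disk Z is *(k,τ)-low* if h(Z) ≤ k and

$$h(Y)\le k-\tau\quad\text{for every disk }Y\subseteq Z\text{ with }f(Y)\le 6\tau .$$

This property passes to subdisks. It holds whenever h(Z) ≤ k − τ.

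**Lemma 5.** Let Z be a disk with h(Z) ≤ k, let τ ≥ 1 be an integer, and put b = f(Z) + 32τ. Then Z has a b-partition whose parts have perimeter at most b and are single cells or (k,τ)-low. If τ > k, all parts are single cells.

*Proof.* Put ρ = 7τ, and draw Z\* in a rectangle with height at most k.

Suppose a vertex has at least two more edges on its right than on its left. Reroute its top right edge so that it leaves to the left and turns over the vertex. This does not increase the height. Repeating this and its mirror image, we may assume that each event changes the crossing number by at most 2.

We split the rectangle into *strips*. Each strip carries its own drawing of height at most k, with at most ρ+1 edge ends on each of its left and right sides. The events cut this drawing into *segments*. A strip with at most one event is final. To any other strip we apply the first rule that fits.

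1. If the left side has fewer than ρ ends, split along a vertical line just after the first event. Treat the right side symmetrically.
2. If there are ρ edge-disjoint left-to-right paths, the strip is final. Call it a *hill*.
3. Otherwise, split along a top-to-bottom arc μ with the minimum number j of crossings.

In rule 3 we must redraw both halves. By Menger's theorem and planar duality, j < ρ and there are j edge-disjoint left-to-right paths, each crossing μ once. Choose them noncrossing.

To draw the left half, keep everything to the left of μ together with the continuations of these paths. Pull the continuations apart at shared vertices. The result is homeomorphic to the left half and has height at most k. Its events still change the crossing number by at most 2. It has fewer segments, because the right side had more than j ends. The right half is symmetric.

Rule 1 reduces the number of events without increasing the number of segments. Hence the process terminates. In the original rectangle, the final strips are separated by disjoint top-to-bottom arcs, each with at most ρ+1 crossings.

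For each final strip, *mark* the bigons incident with an edge crossed by one of its two bounding arcs. These bigons have at most 4(ρ+1) ≤ 32τ edges in total. They lie within distance ρ+1 of ∂Z, because the edges crossed by an arc form walks starting on ∂Z.

The parts from this strip are its marked bigons and the components of its remaining cells. Order the parts strip by strip. Every part from this strip, and every prefix ending in it, is bounded by edges of ∂Z and of the marked bigons.

Each component is a disk. Indeed, its dual cycles are not crossed by the bounding arcs, so the arcs do not enter them, and all enclosed cells belong to the same component.

A strip that is not a hill contains at most one cell, and hills exist only if ρ ≤ k. Let Y be a subdisk of a component in a hill. Then Y\* is a subgraph of the hill's drawing, so h(Y) ≤ k. Each of the ρ paths that meets Y\* enters it through its own edge of ∂Y. The other paths cross every vertical line. Therefore h(Y) ≤ k − ρ + f(Y), which is at most k − τ when f(Y) ≤ 6τ. ∎

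### Standard disks

For each vertex o of G₁, fix a breadth-first spanning tree of G₁ rooted at o. Choose between one and nine non-tree edges. Let Γ⁺ consist of these edges and the tree paths from o to their ends. For an integer r ≥ 1, let Γ be the subgraph of Γ⁺ induced by the vertices within distance r of o.

Each face of Γ defines a disk of G, consisting of the cells in that face, with the bigons of Γ excluded. These are the *standard disks*. There are polynomially many.

**Lemma 6.** Every disk Z of perimeter p has an O(p)-partition in which each part is a single cell or is linked in a standard disk of perimeter at most 162p.

*Proof.* Choose o on ∂Z. The duals of the non-tree edges form a tree on the triangles. Its degree is at most 3, since a spanning tree omits at most one unit edge from each edge of G₀.

Charge each edge of ∂Z to its incident triangle. Select at most three triangles whose removal leaves subtrees of charge at most p/4. Form Γ⁺ from the non-tree edges incident with the selected triangles. Each face of Γ⁺ is a selected triangle or has charge at most p/4. Form Γ with r = 4p. The perimeters of its standard disks sum to at most 18(8p+1) ≤ 162p.

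For each such disk Q, let W be the hull of Q∖Z in Q. Partition Z into

- the bigons of Γ that lie in Z;
- the components of the sets Q∖W, which are linked in Q by Lemma 3(b);
- the components of the sets W∩Z, which we call *leftovers*.

All these parts are disks. A dual cycle in Q∩Z has the same inside in Q and in Z, namely the side avoiding o. If the cycle lies in Q∖W, removing enclosed cells from W would decrease f(W). If it lies in W, adding the enclosed cells to W would decrease f(W).

In any order of these parts, prefix boundaries lie in the union of ∂Z and the sets ∂Q and ∂W. By Lemma 3(b), this union has O(p) edges, all within distance O(p) of o. It therefore suffices to show that each leftover U has f(U) ≤ p/2. We can then partition the leftovers recursively, and the bounds sum geometrically.

Let a ≤ p be the number of edges between U and Q∖Z. The other edges of ∂U lie in ∂W. Since f(W∖U) ≥ f(W), we get f(U) ≤ 2a. Thus ∂U is connected, has at most 2p edges, and meets ∂Z. So it lies within distance 3p of o.

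Suppose U contained a bigon of Γ⁺∖Γ. Following the tree from it toward o, we would reach Γ, and hence leave U, while staying at distance at least 4p from o. This is impossible, so U lies in one face of Γ⁺.

Each of the a edges is interior to Q and within distance p of o, so its bigon does not belong to Γ⁺. Both triangles adjacent to that bigon therefore lie in the face of Γ⁺ containing U. This face is not a selected triangle, and all a edges are charged to it. Hence a ≤ p/4. ∎

## 4. Computing the set F

Put λ = 1000 and M = 16λ. A *scale* is one of 1, λ, λ², …. An *entry* is a triple (Q,k,σ), where σ is a scale, k ≥ σ is an integer, and Q is a disk with f(Q) ≤ Mσ. Its *potential* is Φ = k − σ/2.

For each entry that arises, we compute a set F(Q,k,σ) ⊆ Q with two properties:

**(P1)** It contains every (k,σ)-low disk that is linked in Q.

**(P2)** Every region Y contained in it has c(Y) ≤ C₁|Y| + C₂Φ, for absolute constants C₁ and C₂.

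Theorem 4 follows by taking the smallest scale σ ≥ N and k = N + σ. Both properties are proved by induction on Φ. Fix an entry.

### 4.1 Clusters and children

We maintain a connected bridgeless subgraph H of Q̂ containing the outer cycle. Initially H = Q̂. The *mass* m(x) of a cell x is the number of edges of H on its boundary. Masses of sets are sums.

While some cycle C of Q̂ with |C| ≤ σ encloses mass greater than 3|C|, delete the edges of H strictly inside C and add C to H. More than |C| edges are deleted, so the process terminates. The graph H stays connected and bridgeless.

Such a cycle can be found in polynomial time, as in [12]. Using a dual spanning tree, assign antisymmetric values θ to directed edges so that their counterclockwise sum around each cell is its mass. By dynamic programming, look for a closed walk with at most σ edges and positive sum of θ − 3. Such a walk contains a violating cycle, and every violating cycle gives such a walk.

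Any set of cells is covered by the insides of the cycles in a decomposition of its boundary. So at termination,

$$m(X)\le 3f(X)\qquad\text{whenever }X\subseteq Q\text{ and }f(X)\le\sigma. \tag{1}$$

The bounded faces of H are disks, which we call *clusters*. Each cluster A is a single cell or lies inside a cycle used above. In the second case, f(A) = m(A) ≤ 3σ. If σ = 1, all clusters are single cells.

The entry has two kinds of children:

- a *lower child* (A, k − σ + σ/λ, σ/λ) for each cluster A that is not a single cell;
- if λσ ≤ k, an *upper child* (Q′, k, λσ) for each standard disk Q′ with f(Q′) ≤ Mλσ.

Every child is an entry with potential at most Φ − σ/4.

Only polynomially many entries arise. The value k never increases, and the clusters depend only on Q and σ. Each disk that arises comes from the initial disk or a standard disk by repeatedly passing to clusters. For a fixed starting disk and scale, these descendants are disjoint at each lower scale.

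For a cluster A, let F_A be the set F of its lower child, or A itself if A is a single cell. An *upper set* is a single cell or the set F of an upper child.

**Lemma 7.** There is K = O(σ), with K ≥ Mσ, such that every (k,σ)-low disk Z linked in Q has the following properties.

(a) Z ⊆ ⋃_A F_A.

(b) Z has an ordered partition into disks, each contained in an upper set. Every prefix X has f(X) ≤ K and has ∂X within distance K of ∂Q.

*Proof.* (a) Let A be a cluster that is not a single cell. By Lemma 3(b), each component of Z∩A is a disk linked in A, with perimeter at most 2f(A) ≤ 6σ. It therefore has h ≤ k − σ, so it is (k − σ + σ/λ, σ/λ)-low. Apply (P1) to the lower child.

(b) The boundary of Z meets ∂Q and has length at most 2Mσ. Apply Lemma 5 with τ = λσ. Its parts have perimeter at most 64λσ. Apply Lemma 6 to those that are not single cells.

Every resulting part is a single cell, or is (k,λσ)-low and linked in a standard disk of perimeter at most 162·64λσ ≤ Mλσ. Apply (P1) to the upper children. ∎

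Call a vertex or edge *near* if it is within distance K of ∂Q. Put ℓ = ⌈σ/2⌉.

### 4.2 States

Fix a shortest path of Q̂ between each pair of vertices. A *side* is a single edge, or a fixed shortest path of length at most ℓ, with near endpoints. A *state* is Q itself, or a subset of Q whose boundary is the mod-2 sum of at most 6K/σ sides.

There are polynomially many states. Each has f ≤ 6K and has boundary within distance 2K of ∂Q.

**Lemma 8.** If X ⊆ Q has near boundary and f(X) ≤ 2K, there is a state X̃ ⊆ hull(X) with m(X △ X̃) ≤ 12K.

*Proof.* Decompose the boundary of each component of X into cycles of Q̂. Discard those of length at most σ. Divide each remaining cycle C into at most 3|C|/σ arcs of length at most ℓ. Replace each arc that is not a single edge by the fixed shortest path between its ends. The mod-2 sum of the resulting polygons bounds a state X̃.

The boundary of X △ X̃ is a mod-2 sum of closed walks, each of length at most σ, with total length at most 2f(X). So (1) gives the mass bound. The corners of each polygon lie in the closure of one component of hull(X). By Lemma 3(c), the polygon encloses only cells of that component. ∎

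### 4.3 Tiles

We use a standard fact.

**Fact W.** Suppose some faces of a plane graph are forbidden, and a finite automaton accepts a set of closed walks of polynomial length. In polynomial time we can find an accepted walk that is contractible in the plane minus the forbidden faces, if one exists.

Indeed, the fundamental group of the punctured plane is free. The words representing its identity have a context-free grammar of polynomial size. Intersect this grammar with the automaton and test for emptiness.

Consider closed walks of Q̂ that have length at most 2K and start at a near vertex. The *signature* of such a walk consists of its length and its directed edges in positions 0, ℓ, 2ℓ, …. There are polynomially many signatures.

For each signature and each upper set U, use Fact W to look for a walk with that signature, forbidding the cells outside U. If one is found, the cells around which it winds an odd number of times form a *tile*. This tile is contained in U. The empty set also counts as a tile.

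**Lemma 9.** Let Y ⊆ Q be a disk contained in an upper set, with near boundary and f(Y) ≤ 2K. Then m(Y∖Θ) ≤ 12K for some tile Θ.

*Proof.* The boundary walk of Y is a candidate in one of the searches, so some walk with the same signature is found. The mod-2 sum of the two walks is a sum of closed walks, each of length at most σ, with total length at most 4K. Apply (1). ∎

### 4.4 The set F

For states X and X′, add an arc X → X′ if m(X∖(X′∪Θ)) ≤ 36K for some tile Θ. Let V₀ be the intersection of hull(X) over all states X reachable from Q. Define

$$F=F(Q,k,\sigma)=(Q\setminus V_0)\cap\bigcup_A F_A .$$

*Proof of (P1).* Let Z be a (k,σ)-low disk linked in Q, with the partition Z₁, …, Z_r from Lemma 7(b). Put X_j = Q∖(Z₁∪…∪Z_j). Take X̃₀ = Q, and take the other states X̃_j from Lemma 8.

Lemma 9 gives a tile Θ_j for Z_j. The set X̃_{j−1}∖(X̃_j∪Θ_j) is covered by

$$\tilde X_{j-1}\triangle X_{j-1},\qquad Z_j\setminus\Theta_j,\qquad X_j\triangle\tilde X_j .$$

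Each has mass at most 12K, so X̃_r is reachable. Since Q∖Z is closed, it contains X̃_r and hull(X̃_r). Hence V₀ is disjoint from Z. Lemma 7(a) completes the proof. ∎

Call a set a *step set* if it is contained in the union of a tile and a set of mass at most 36K.

**Lemma 10.** In polynomial time we can compute sets Q = S₀ ⊇ S₁ ⊇ … ⊇ S_r with the following properties:

- S_r ∩ F = ∅;
- each S_{t−1}∖S_t is a step set;
- f(S_t) ≤ 7K, and ∂S_t lies within distance 3K of ∂Q.

*Proof.* For a state X, every component of hull(X) contains a cell of X and has perimeter at most K. A shortest path from an enclosed edge of ∂X to ∂Q meets the boundary of that component. So ∂hull(X) lies within distance 3K of ∂Q.

Process the reachable states one at a time. Let I be the intersection of the hulls processed so far, initially Q. Lemma 3(a) gives f(I) ≤ f(Q) ≤ K. For the next state X, follow a path of states from Q to X, intersecting each with I. Then pass to the larger set I∩hull(X).

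This gives a sequence from Q to V₀ with all the required properties except nestedness.

If S_t ⊄ S_{t−1}, submodularity gives

$$f(S_{t-1}\cap S_t)\le f(S_t)\quad\text{or}\quad f(S_{t-1}\cup S_t)<f(S_{t-1}).$$

In the first case replace S_t by the intersection. In the second replace S_{t−1} by the union. No difference S_{u−1}∖S_u grows, and the last set can only shrink. No edge outside the existing boundaries becomes a boundary edge. The pair (total boundary length, total number of cells) decreases lexicographically, so the process ends after polynomially many steps. ∎

## 5. Constructing contractions

The boundaries in Lemma 10 may be disconnected, so that sequence is not yet a homotopy. The next lemma converts it into one.

**Lemma 11.** There is an absolute constant a ≥ 1 with the following property. Let Y₀ ⊆ F be a region of perimeter P. In polynomial time we can cut Y₀ into single cells and further regions, called *pieces*, each contained in the set F of a child, so that:

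(a) c(Y₀) ≤ a(P+σ) + max c(Y′), where Y′ ranges over the pieces;

(b) each piece satisfies old + 2·new ≤ P + aσ.

Here "old" counts the steps of the piece's boundary walk that lie on ∂Y₀, and "new" counts its other steps.

*Proof.* We work in rounds. A *task* is a region Y ⊆ Y₀ together with an interval [s,e] of indices from Lemma 10. The cells of Y outside S_s∖S_e are *exceptional*. The *width* of the task is the maximum, over t ∈ [s,e], of the number of edges of ∂S_t interior to Y.

We start with Y₀ and [0,r]. This task has no exceptional cells and has width at most 7K. A task is finished when all its cells are exceptional. A round treats each unfinished task as follows.

**Step 1: cut short chords.** A *chord* is a path through the interior of Ŷ between two distinct boundary vertices. While there is a chord of length at most σ/8 whose two boundary arcs are both longer than σ/2, cut along it, and continue in both parts.

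If this makes q ≥ 1 cuts, then (q+1)σ/2 < |Y| + qσ/4. So the cuts have total length at most |Y|/2. No such cut increases old + 2·new for either part.

From now on, Y denotes one of the resulting parts.

**Step 2: shorten the interval.** Take components with respect to adjacency across interior edges of Y. Call a component *big* if its mass exceeds 3σ.

If Y∩S_t has no big component, then its mass is at most 3(|Y| + 7K). Indeed, a component with boundary length b in Ŷ has mass at most 3b. This follows from (1) if b ≤ σ, and from its not being big otherwise. The same bound holds for Y∖S_t.

Let s′ be the first t ∈ [s,e] for which Y∖S_t has a big component. Let e′ be the last t ∈ [s,e] for which Y∩S_t has one.

If either index does not exist, or s′ ≥ e′, declare all cells exceptional and finish the task. Otherwise replace the interval by [s′,e′]. In all cases, the newly exceptional cells are covered by two step sets and a set of mass O(|Y| + σ).

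**Step 3: cut along two nested families.** Choose big components C⁻ of Y∖S_{s′} and C⁺ of Y∩S_{e′}. Throughout [s′,e′], the set S_t contains C⁺ and avoids C⁻.

Contract the outer cycle of Ŷ to a vertex o, obtaining a graph on the sphere. In this graph, let π be a shortest path from the vertices of C⁻ to the vertices of C⁺. The boundaries of both components lie within distance 3K of o. So π has length O(σ) and lies within distance O(σ) of o. It uses no edge interior to C⁻ or C⁺.

For t ∈ [s′,e′], let Γ_t be the component of π ∪ ∂S_t containing π, in the contracted graph. Let X_t⁻ and X_t⁺ be the faces of Γ_t containing C⁻ and C⁺.

These faces are distinct. The set ∂S_t separates C⁻ from C⁺, and its components that avoid π do not.

The faces X_t⁺ decrease with t. To see this, note that the face of π ∪ ∂S_t containing C⁺ decreases with t. The face X_t⁺ is obtained from it by filling every complementary component except the one containing π. Symmetrically, X_t⁻ increases with t.

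Let u be the first index with o ∉ X_u⁺, or e′+1 if there is none. The faces X_t⁺ for t ≥ u and the faces X_t⁻ for t < u all avoid o, so they are regions in Y. Each of these two families is nested and has a common corner at an end of π. Their largest members, X_u⁺ and X_{u−1}⁻, are disjoint. (Omit a family if it is empty.)

Cut Y along π, the boundaries of these two largest members, and a shortest path from o to the union of those. Then cut inside the two members as in Lemma 2(b). Each resulting region, with the interval [s′,e′], is a new task. It has gained O(σ) new boundary steps.

**The width drops by at least σ/16.** Fix t ∈ [s′,e′]. The boundary of the face used for t contains a simple cycle γ of the contracted graph that separates C⁻ from C⁺.

In Ŷ, the cycle γ is a cycle or a chord. If |γ| ≤ σ/8, then by Step 1 one of its sides has perimeter at most σ. By (1), that side has mass at most 3σ, although it contains a big component. Hence |γ| > σ/8.

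Consider the levels of distance from C⁻. The path π has at most one edge between any two consecutive levels, and no other edges. The cycle γ has an even number of edges between any two consecutive levels. So at least half of the edges of γ lie outside π. These edges belong to ∂S_t and are interior to Y, but they are interior to none of the new regions. This proves the claim.

Since K = O(σ), there are O(1) rounds. Every region that arises satisfies old + 2·new ≤ P + O(σ). Every finished task is covered by O(1) tiles and a set of mass O(P+σ).

**Final cuts.** In a finished task, cut along the walks defining these tiles. Join each walk to the boundary by a shortest path if necessary. This uses O(σ) edges, and each resulting part lies inside one of the tiles or avoids them all.

A part inside a tile is a single cell or lies in the set F of an upper child.

A part avoiding the tiles has mass O(P+σ), so it has O(P+σ) interior edges of H. Since H is connected and contains ∂Q, these edges are connected to the part's boundary. Cut along them. Each resulting region lies in one cluster A, and hence in F_A, because Y₀ ⊆ F. Unless it is a single cell, it gains at most f(A) ≤ 3σ new boundary steps.

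This proves (b). Each piece or single cell is reached through O(1) nested applications of Lemma 2, each adding O(P+σ) to the height. This proves (a). ∎

### Proof of (P2)

The perimeter P may be much larger than σ, so we must avoid paying for it at every level.

Put β = C₂(Φ − σ/4). By induction, each piece Y′ has c(Y′) ≤ C₁|Y′| + β. Choose C₁ = 4(a+2). In the bounds below, the O(σ) terms do not depend on C₂.

*Case 1: every piece has old ≤ P/2.* By Lemma 11(b), every piece has perimeter at most 3P/4 + O(σ). Lemma 11(a) gives

$$c(Y_0)\le (a+\tfrac34C_1)P+O(\sigma)+\beta\le C_1P+O(\sigma)+\beta .$$

*Case 2: some piece Y′ has x > P/2 old steps.* Let y be its number of new steps, so x + 2y ≤ P + aσ. Discard the other cuts, and cut Y₀ only along ∂Y′. This cut has at most y edges and is connected to ∂Y₀, so Lemma 2(a) applies.

The term for Y′ in that lemma is at most

$$P+2y+(C_1-1)(x+y)+\beta\le C_1P+O(\sigma)+\beta .$$

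Every other part has perimeter at most P − x + y ≤ 3P/4 + O(σ). Apply Lemma 11 to it afresh. Its term is at most

$$2P+(a+\tfrac34C_1)P+O(\sigma)+\beta= C_1P+O(\sigma)+\beta .$$

In both cases, a sufficiently large C₂ gives c(Y₀) ≤ C₁P + C₂Φ.

Each call does polynomial work and recurses on disjoint regions. The recursion depth is at most 4k, since the potential drops by at least 1/4 per level. So the contraction is constructed in polynomial time. This proves (P2) and Theorem 4. ∎

## 6. Proof of Theorem 1

We use two results of Chambers, de Mesmay and Ophelders [8, Sections 3 and 5]. The second rests on [5].

**Theorem A [8].** Suppose the boundary cycles of a combinatorial annulus with positive edge weights are joined by a homotopy of height η.

(i) They are joined by a homotopy of height at most η whose number of moves is polynomial in the combinatorial size of the annulus.

(ii) They are joined by a monotone isotopy of height at most η. That is, the annulus is swept by disjoint simple closed curves, each generic one crossing dual edges of total weight at most η.

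### 6.1 Rounding

We give a procedure that takes a guess κ and, if κ ≥ OPT, returns a solution of height O(κ). Starting from the smallest edge weight, we double κ until the procedure succeeds.

Assume κ ≥ OPT. Cap the weights at Λκ, for a constant Λ. None of our height bounds depends on Λ. So for large Λ the output uses no capped edge.

Let N be a fixed polynomial in n, large enough to bound the number of edges in the triangulations below and in each walk supplied by Theorem A(i). Replace each weight w by ⌈wN/κ⌉. A triangulated disk Q₀ with these weights is completed to G₀ by coning off its boundary with unit edges. The graph G then has polynomial size. Let Q be the disk of G formed by the cells strictly inside Q₀.

**Lemma 12.** Let Z be a bounded face of a connected subgraph of Q₀ that contains ∂Q₀. Suppose a closed walk avoiding Z, with winding number ±1 around it, has a based null-homotopy in Q₀ of height O(κ) before rounding. Then the cells strictly inside Z form a disk with h(Z) = O(N).

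*Proof.* Give all edges not interior to Z a tiny weight ε. Up to orientation, the given walk is homotopic to ∂Q₀ in Q₀∖Z. So for small ε, the walk ∂Q₀ has a null-homotopy of height O(κ), based at a boundary vertex v.

Outside Q₀, attach at v a cycle bounding a hole. Surround everything by a second cycle, joined to v by an edge. Give all new edges weight ε. In this annulus, flipping the one new face and then applying the null-homotopy joins the two boundaries with height O(κ).

By Theorem A(i), we may assume that all walks have at most N edges. The height after rounding is then O(N). Apply Theorem A(ii) with the rounded weights.

The open disk Z lifts to the universal cover of the annulus. Take the lifted curves as vertical lines, and replace each dual edge of weight w by w parallel two-edge paths. This draws Z\* with height O(N). ∎

**Returning to the input graph.** A solution of height O(N) in G gives one of height O(κ) in the input. Collapse the bigons. If an endpoint of a leash is inside a subdivided edge, extend the leash backward to the last original vertex. Then cancel all spikes, obtaining a walk of G₀.

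Spikes and bigon flips do not change this walk. An endpoint step changes it by at most one endpoint step and unspikes. A triangle flip changes it by spikes, one flip, and unspikes, with extra length at most a constant times the triangle's perimeter. The perimeter of a flipped triangle is at most twice the height. Edges of T and B have rounded weight at most N, because the optimal leash sequence uses them.

### 6.2 Homotopy height in a disk

Take Q₀ = D. Its boundary has a null-homotopy of height at most 2κ. So f(Q) = O(N), and h(Q) = O(N) by Lemma 12.

Since Q is linked in itself, Theorem 4 gives a contraction of Q of height O(N). Spike L into LR⁻¹R, and contract LR⁻¹. This proves Theorem 1(a).

### 6.3 Sliding, and the annulus

Let X be a region in which every cycle of X̂ of length O(N) bounds a region with c = O(N). Make shortest paths in X̂ unique by consistent tie-breaking.

Suppose two points move along ∂X, one edge at a time, and remain at distance O(N) in X̂. Then the shortest path between them can follow them with height O(N). Indeed, the old path extended by the traversed edge differs from the new path by at most a spike or one simple cycle. We call this *sliding*. In particular, sliding turns a boundary arc of length O(N) into the shortest path between its ends.

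For Theorem 1(c), Theorem A(i) gives a homotopy of rounded height O(N). Cut the rounded annulus along a shortest path π between its boundaries, and call the resulting disk Q₀. The last paragraph of the proof of Lemma 12 gives h(Q) = O(N). So Theorem 4 contracts every subdisk of perimeter O(N) with height O(N).

Each vertex x of π, and each edge of π, lies on a walk of the homotopy. A walk through x contains a subwalk joining the two copies of π in Q₀. Since π is shortest, the ends of this subwalk are within O(N) of x along π. Hence the two copies of x are at distance O(N) in Q₀.

Now slide from one boundary cycle to the other, advancing alternately on the two copies of π. This proves Theorem 1(c).

### 6.4 The homotopic Fréchet distance

Here we must also decide which part of D to sweep.

**A sweepable set.** For each of T, B, L, R that is not a single vertex, add an apex outside D and join it by spokes to all vertices of that path. The spokes have weight 20κ for T and B, and weight κ for L and R. Let Q₀ be D together with these fans. Then f(Q) = O(N). In G, we regard D as including its boundary bigons.

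Let ω and ω′ be the first and last leashes of an optimal sequence. Extend every leash by spokes to the apexes of T and B, where these exist. An endpoint step then becomes a flip. So the closed walk formed by the extensions of ω and ω′ has a null-homotopy of height O(κ).

Let Z₀ consist of the cells in those faces of ω ∪ ω′ ∪ ∂Q₀ around which this walk has winding number ±1. Each such face has h = O(N) by Lemma 12. The set Z₀ contains the fans of T and B, and avoids the fans of L and R.

The edge set of ω ∪ ω′ has rounded weight at most 3N, so f(Q∖Z₀) ≤ 4N + 6N. Let V = hull(Q∖Z₀). Then f(V) ≤ 10N.

Each triangle in the fan of T or B has 20N edge-disjoint dual paths to the outside of Q. Hence V contains none of these triangles, and none of the bigons between them.

The components of Q∖V are linked in Q. As in Lemma 6, minimality of f(V) shows that they are disks, and each lies in one of the faces above. Theorem 4, with parameter O(N), therefore computes a set F ⊇ Q∖V in which every region Y has c(Y) = O(|Y| + N).

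**Fences.** A *fence* is a subgraph J = J_L ∪ J_R of G in D, with O(N) edges, such that:

- J_L is connected and contains both ends of L;
- J_R is connected and contains both ends of R;
- every face of J ∪ ∂D in D that borders an edge of (T∪B)∖J lies in F.

A fence exists. Take ω, ω′ (with both copies of each edge) and the part of ∂V in D. Every component of this graph contains ω or ω′. Otherwise ∂V would contain a cycle whose inside lies in Z₀, and complementing V inside it would decrease f(V). A face bordering an edge of (T∪B)∖J avoids V, because the adjacent fan does.

**Lemma 13.** Given a fence, we can construct a leash sequence of height O(N) that flips only cells of F.

*Proof.* The optimal sequence gives a monotone traversal of T and B in which the two endpoints stay within distance 3N in D. If J_L and J_R are within distance 3N, add a shortest path between them to J.

Call the maximal open arcs of (T∪B)∖J *gaps*. A curve through a face, joining two different arcs of ∂D∖J, separates J. So if J is connected, a face with a gap is bounded by that gap and one walk in J.

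If J is disconnected, there is exactly one exception, the *main face*. It is bounded by a gap of T, a gap of B, a left wall in J_L, and a right wall in J_R.

Consider a gap of any other face. Each of its vertices is within distance 3N of the opposite side of D. It is therefore within distance 3N, inside the face, of the face's boundary walk in J. Sliding moves the endpoint of the leash across the gap, and leaves the leash extended by that boundary walk. Along an edge of J on T or B, we simply extend the leash. All these extensions have total length O(|J|).

If J is connected, start with a path in J_L between the ends of L. Move the two endpoints in turn in this way.

If J is disconnected, first slide across the main face from its left wall to its right wall. A suitable traversal exists, as we see by clamping the optimal traversal to the two main gaps. A path of length at most 3N between its endpoints cannot meet both J_L and J_R. If it meets neither, it lies in the main face. If it meets only J_L, both clamped endpoints are within distance 3N of the left wall, inside the main face. The case of J_R is symmetric.

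So the clamped endpoints stay at distance O(N) in the main face. Dynamic programming over pairs of positions finds such a traversal. Finally, handle the other gaps as above, forward in time from the right wall and backward in time from the left wall. ∎

**Finding a fence.** Apply Lemma 13 to the fence shown to exist. Its first and last leashes α and α′ have length at most C₃N, for an absolute constant C₃. The closed walk αBα′⁻¹T⁻¹ is contractible in D minus the cells outside F.

By Fact W, we can find in polynomial time some pair of initial and final leashes with these two properties.

Any such pair is a fence. A face of α ∪ α′ ∪ ∂D that borders an edge of T or B not used by the pair has winding number ±1 with respect to this closed walk. It therefore contains no forbidden cell.

Applying Lemma 13 to this fence and returning to the input graph proves Theorem 1(b). ∎

## References

1. T. Biedl, E. W. Chambers, D. Eppstein, A. de Mesmay, T. Ophelders. Homotopy height, grid-major height and graph-drawing height. *Graph Drawing*, 2019. arXiv:1908.05706.
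2. D. Bienstock, P. Seymour. Monotonicity in graph searching. *J. Algorithms* 12, 1991.
3. G. Brightwell, P. Winkler. Submodular percolation. *SIAM J. Discrete Math.* 23, 2009.
4. B. Burton, E. W. Chambers, M. van Kreveld, W. Meulemans, T. Ophelders, B. Speckmann. Computing optimal homotopies over a spiked plane with polygonal boundary. *ESA*, 2017.
5. E. W. Chambers, G. R. Chambers, A. de Mesmay, T. Ophelders, R. Rotman. Constructing monotone homotopies and sweepouts. arXiv:1704.06175.
6. E. W. Chambers, É. Colin de Verdière, J. Erickson, S. Lazard, F. Lazarus, S. Thite. Homotopic Fréchet distance between curves or, walking your dog in the woods in polynomial time. *Comput. Geom.* 43, 2010.
7. E. W. Chambers, D. Letscher. On the height of a homotopy. *CCCG*, 2009.
8. E. W. Chambers, A. de Mesmay, T. Ophelders. On the complexity of optimal homotopies. *SODA*, 2018. arXiv:1711.00788.
9. S. Har-Peled, A. Nayyeri, M. Salavatipour, A. Sidiropoulos. How to walk your dog in the mountains with no magic leash. arXiv:1401.7042.
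10. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36, 1979.
11. T. Ophelders, S. Parsa. Minimum height drawings of ordered trees in polynomial time: homotopy height of tree duals. *SoCG*, 2022. arXiv:2203.08364.
12. J. K. Park, C. A. Phillips. Finding minimum-quotient cuts in planar graphs. *STOC*, 1993.
13. H. Tamaki. A polynomial time algorithm for bounded directed pathwidth. *WG*, 2011.
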